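\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Sp}{{\bf S}^{N-1}}
\newcommand{\Nm}{{\mathcal N}}
\newcommand{\Wc}{{\mathcal W}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp estimates for derivatives of Schr\"odinger heat semigroups\\
with nonradial inverse square potentials in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=-\Delta+V$ be a nonnegative Schr\"odinger operator in $\R^N$, $N\ge2$, with
$|\nabla^\ell V(x)|\le C|x|^{-2-\ell}$ for $\ell\le m$. We determine the norm of
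$\nabla^\alpha e^{-tH}$ between Lorentz spaces, up to multiplicative constants, for all $t>0$ and all
$\alpha\le m+1$. The potential need not be radial, and $H$ may be positive-critical or on the border of
positive-criticality. We assume a growth condition on the positive harmonic function of $H$. It holds
automatically if $|x|^2V(x)$ has limits at $0$ and at infinity, or if $V$ lies above the critical Hardy
potential, and we show that it cannot be omitted. In particular, the theorem of Ishige and Tateishi for
$\alpha\le2$ extends to all orders and to every nonnegative operator of their class.
\end{abstract}

\section{Introduction}
Let $N\ge2$, $\Omega:=\R^N\setminus\{0\}$ and $m\in\{1,2,\dots\}$. We study the spatial derivatives of
$e^{-tH}$, where $H=-\Delta+V$ and the real potential $V$ satisfies
\begin{gather}
V\in C^m(\Omega),\qquad \sup_{x\in\Omega}|x|^{2+\ell}|\nabla^\ell V(x)|<\infty\quad(0\le\ell\le m),
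\tag{$\mathrm S_m$}\\
\int_{\R^N}\left(|\nabla\phi|^2+V\phi^2\right)dx\ge0,\qquad\phi\in C_c^\infty(\Omega).\tag{N}
\end{gather}
The operator $H$ is the Friedrichs extension from $C_c^\infty(\Omega)$, and derivatives are taken in
$\Omega$. Let $\Lambda$ be the set of $(p,q,\sigma,\theta)\in[1,\infty]^4$ with $p\le q$ such that
$\sigma=p$ if $p\in\{1,\infty\}$, $\theta=q$ if $q\in\{1,\infty\}$, and $\sigma\le\theta$ if $p=q$.
For $(p,q,\sigma,\theta)\in\Lambda$ and $\alpha\in\{0,\dots,m+1\}$ we seek the exact size of
$$
\Nm(t):=\|\nabla^\alpha e^{-tH}\|_{(L^{p,\sigma}\to L^{q,\theta})}
=\sup\left\{\|\nabla^\alpha e^{-tH}\phi\|_{L^{q,\theta}}:\phi\in C_c(\R^N),\ \|\phi\|_{L^{p,\sigma}}=1\right\}.
$$

For $\alpha=0$ the problem goes back to Simon \cite{S} and Davies and Simon \cite{DS}. Sharp large time
rates in Lorentz spaces were found for radial potentials by Ioku, Ishige and Yanagida \cite{IIY}.
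Derivatives were treated in \cite{IK,IT1,IT2} by expansion in spherical harmonics. The closest work is
that of Ishige and Tateishi \cite{IT2}. Their condition $(\mathrm V_m)$ amounts to $(\mathrm S_m)$ for a
radial potential such that
$$
V(r)=\lambda_1r^{-2}+O(r^{-2+\rho_1})\ \ (r\to0),\qquad
V(r)=\lambda_2r^{-2}+O(r^{-2-\rho_2})\ \ (r\to\infty),
$$
where $\rho_i>0$ and $\lambda_i\ge\lambda_*:=-(N-2)^2/4$. They also impose a condition (N'), which
excludes the positive-critical case and the borderline case where the positive harmonic function decays
like $|x|^{-N/2}$ (see also \cite[Remark~1.1]{IT1}). Under these conditions \cite[Theorem~1.1]{IT2}
determines $\Nm(t)$ for $\alpha\le2$. For $\alpha\ge3$ they prove upper and lower bounds, and match them
for Hardy potentials and for some classes of bounded potentials. Here we remove the restriction
$\alpha\le2$, condition (N') and radial symmetry, and we replace the asymptotics by a much weaker
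condition.

We need some notation. Set $B_R:=\{|x|<R\}$. Under $(\mathrm S_m)$ and (N) there is a function $h$ with
\begin{equation}\label{h}
-\Delta h+Vh=0,\quad h>0\quad\mbox{in }\Omega,\qquad\int_0^1\frac{dr}{r^{N-1}h(r)^2}=\infty,
\end{equation}
where $h(r)$ denotes the mean of $h$ over $\{|x|=r\}$. (See Lemma~\ref{L:exist}; for the theory of such
solutions see \cite{M,P}.) We fix such an $h$. Our growth condition is
\begin{equation}\tag{G}
\left\{
\begin{array}{ll}
h(R)/h(r)\ge C^{-1}(R/r)^{a_0} & \mbox{for }0<r\le R\le1,\\[3pt]
C^{-1}(R/r)^a\le h(R)/h(r)\le C(R/r)^b & \mbox{for }1\le r\le R,
\end{array}
\right.
\end{equation}
for some $C>0$, $a_0>-N/2$ and $a\le b$ such that either $a>-N/2$ or $b-a\le1/2$.

Polynomials play a special role. Let $P$ be a homogeneous polynomial of degree $A\ge1$ which is positive
in $\Omega$. Let $\omega_P$ be the first positive eigenvalue of $-P^{-2}\dv_{\Sp}(P^2\nabla_{\Sp})$, and
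define $d_P>0$ and $A_P$ by
$$
d_P(d_P+N+2A-2)=\omega_P,\qquad A_P:=A+d_P.
$$
Since $P$ is even, the coordinate functions have mean zero on $\Sp$ for the weight $P^2$. Moreover
$\sum x_i^2=1$ and $\sum|\nabla_{\Sp}x_i|^2=N-1$ on $\Sp$. Hence $\omega_P\le N-1$ and
\begin{equation}\label{d}
0<d_P<1.
\end{equation}
For $P=|x|^A$ this inequality is already used in \cite{IT2}. We say that $h$ has the \emph{germ} $P$ if
$P$ is a homogeneous polynomial, possibly constant, and $h=P(1+O(|x|^\rho))$ as $x\to0$ for some $\rho>0$.
Finally, set
$$
M(R):=\frac{\|h\|_{L^{p',\sigma'}(B_R)}}{\|h\|_{L^2(B_R)}^2},\qquad
E(R):=\|\nabla^\alpha h\|_{L^{q,\theta}(B_R)}+R^{\frac Nq-\alpha}h(R)+E_*(R),
$$
where primes denote conjugate exponents. Here $E_*:=0$ unless $h$ is a nonconstant polynomial of degree
less than $\alpha$. In that case the top homogeneous part $P$ of $h$ is positive in $\Omega$ by the
Harnack inequality, and
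$$
E_*(R):=R^{-d_P}\left\||x|^{A_P-\alpha}\right\|_{L^{q,\theta}(B_R\setminus B_1)}.
$$

\begin{theorem}\label{T1}
Assume $(\mathrm S_m)$, {\rm(N)} and {\rm(G)}. Let $(p,q,\sigma,\theta)\in\Lambda$ and
$\alpha\in\{0,\dots,m+1\}$. Consider the conditions
\begin{itemize}
\item[{\rm(F1)}] $h\in L^{p',\sigma'}(B_1)$;
\item[{\rm(F2)}] $\nabla^\alpha h\in L^{q,\theta}(B_1)$;
\item[{\rm(F3)}] if $h$ has a nonconstant germ $P$, then $|x|^{A_P-\alpha}\in L^{q,\theta}(B_1)$.
\end{itemize}
If one of them fails, then $\Nm(t)=\infty$ for all $t>0$. If all of them hold, then
\begin{equation}\label{main}
\Nm(t)\asymp\Phi(t):=M(\sqrt t)E(\sqrt t)+t^{-\frac N2\left(\frac1p-\frac1q\right)-\frac\alpha2},\qquad t>0.
\end{equation}
\end{theorem}

Here $\asymp$ means that the ratio lies between two positive constants independent of $t$. The second
theorem describes the scope of (G).

\begin{theorem}\label{T2}
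{\rm(a)} Assume $(\mathrm S_m)$ and {\rm(N)}. Then {\rm(G)} holds in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $r^2V(r\omega)$ converges uniformly in $\omega\in\Sp$, both as $r\to0$ and as $r\to\infty$;
\item[{\rm(ii)}] $V(x)\ge\lambda_*|x|^{-2}$ in $\Omega$.
\end{itemize}
{\rm(b)} For every $N\ge2$ there is a radial $V\in C^\infty(\R^N)$, satisfying {\rm(N)} and
$(\mathrm S_m)$ for all $m$, such that for $\alpha=0$ and $p=q=\infty$ the function $\Phi$ is bounded on
$[1,\infty)$ and $\Nm$ is not.
\end{theorem}

In (i) the limits may depend on $\omega$, and no rate is required. By (b), Theorem~\ref{T1} is false
under $(\mathrm S_m)$ and (N) alone. We do not claim that (G) is the weakest possible condition.

The third theorem puts the result in the form of \cite{IT2}. Under $(\mathrm V_m)$ and (N), for $k=0,1$,
let $A_{i,k}$ be the larger root of $A(A+N-2)=\lambda_i+k(N-1)$, and let $h_k$ solve
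$$
h_k''+\frac{N-1}rh_k'=\left(V+\frac{k(N-1)}{r^2}\right)h_k,\qquad h_k(r)=(1+o(1))r^{A_{1,k}}\quad(r\to0).
$$
Set $J(x):=h_1(|x|)x_1/|x|$.

\begin{theorem}\label{T3}
Assume $(\mathrm V_m)$ and {\rm(N)}. Let $(p,q,\sigma,\theta)\in\Lambda$ and $\alpha\in\{0,\dots,m+1\}$.
Then, for $t=R^2>0$,
$$
\Nm(t)\asymp\frac{h_0(R)\|h_0\|_{L^{p',\sigma'}(B_R)}}{\|h_0\|_{L^2(B_R)}^2}
\left[\frac{\|\nabla^\alpha h_0\|_{L^{q,\theta}(B_R)}}{h_0(R)}
+\frac{\|\nabla^\alpha J\|_{L^{q,\theta}(B_R)}}{h_1(R)}+R^{\frac Nq-\alpha}\right]
+R^{\frac Nq-\frac Np-\alpha},
$$
where one side is infinite if and only if the other is.
\end{theorem}

\begin{remark}
(i) Under (N') we have $\|h_0\|^2_{L^2(B_R)}\asymp R^Nh_0(R)^2$, and the last term is redundant. Thus the
formula of \cite[Theorem~1.1]{IT2} for $\alpha=2$ holds at every order. The further functions which enter
the upper bound of \cite[Theorem~3.1]{IT2} are never needed.

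(ii) In Theorem~\ref{T1}, if $V\not\equiv0$, then $E(R)\ge c_\alpha R^{-1}$ for large $R$. Hence
$\Nm(t)\ge c_\alpha t^{-\kappa}$ for large $t$, with $\kappa$ independent of $\alpha$. So $-\Delta$ is
the only operator in our class which has the free decay rate for infinitely many $\alpha$. This extends
\cite[Theorem~1.3]{IT2} to nonradial potentials.
\end{remark}

We write a solution as $u=hw$, so that $w$ solves a weighted heat equation, as in \cite{DS,GS2,IKO,MT}.
Then $u$ differs from a multiple of $h$ by a term which is smaller by a factor $(|x|/\sqrt t)^\delta$.
A Campanato-type argument shows that this term is harmless unless $h$ has a germ or is a polynomial.
In these exceptional cases $h$ is automatically asymptotically homogeneous, and the remainder can be
analysed precisely. For the cases excluded by (N') we obtain heat kernel bounds by comparison with a
subcritical operator, in the spirit of the gluing method of Grigor'yan and Saloff-Coste \cite{GS1,GS3}.
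The principle that harmonic functions govern gradient bounds of a semigroup also appears, in a different
setting, in \cite{CJKS}.

Section~2 contains the heat kernel estimates and some real-variable lemmas. Section~3 treats solutions
in balls centred at the origin. The upper and lower estimates of Sections~4 and~5 prove
Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Section~6, and Section~7 gives examples.

\section{Preliminaries}
We always assume $(\mathrm S_m)$ and (N). From Subsection~2.2 to the end of Section~5 we also assume (G).
We write $f\lesssim g$ for $f\le Cg$. The positive constants $c$ and $C$ may change from one occurrence to
the next. Set
$$
s:=\alpha-\frac Nq,\qquad\|f\|_U:=\|f\|_{L^{q,\theta}(U)},\qquad D_r:=\{r/2\le|x|<r\}.
$$
For $R=\sqrt t$ the last term of \eqref{main} is $R^{-N/p-s}$. Our Lorentz spaces have equivalent
rearrangement invariant norms. We use the inequalities of Minkowski, Young and H\"older, the converse
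of H\"older's inequality, and the boundedness of averaging over disjoint sets; see \cite{BS}.

\subsection{Positive harmonic functions}
By scaling and the Harnack inequality, $h$ satisfies
\begin{equation}\label{har}
h(x)\asymp h(y)\quad\mbox{if }|x|/2\le|y|\le2|x|,\qquad (R/r)^{-C}\lesssim\frac{h(R)}{h(r)}\lesssim(R/r)^C
\quad\mbox{if }r\le R,
\end{equation}
and so does every positive solution of $\Delta u=Vu$ in $\Omega$. For solutions of
$\partial_tu=\Delta u-Vu$, interior regularity gives
\begin{equation}\label{int}
|\nabla^iu(x,t)|\lesssim r^{-i}\sup_{B(x,r)\times(t-r^2,t]}|u|,\qquad0<r\le|x|/2,\quad i\le m+1.
\end{equation}
In particular $|\nabla^ih|\lesssim|x|^{-i}h$. Put $I_u(r_1,r_2):=\int_{r_1}^{r_2}r^{1-N}u(r)^{-2}\,dr$.

\begin{lemma}\label{L:exist}
Let $u$ be a positive solution of $\Delta u=Vu$ in $\Omega$. For each $r_1>0$ there is a positive solution
$v$ of $\dv(u^2\nabla v)=0$ in $\{|x|>r_1\}$, vanishing on $\{|x|=r_1\}$, such that
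$v(x)\asymp I_u(r_1,|x|)$ for $|x|\ge2r_1$, uniformly in $r_1$. Furthermore, \eqref{h} has a solution.
\end{lemma}

\begin{proof}
Let $e_r$ solve the equation in $\{r_1<|x|<r\}$, with value $0$ on the inner sphere and $1$ on the outer
sphere. Its flux $c_r$ through the inner sphere equals its energy. By the Dirichlet principle and
\eqref{har}, $c_r\asymp1/I_u(r_1,r)$. Let $2r_1\le r\le R/2$. In $\{r_1<|x|<r\}$ the function $e_R$ lies
between $e_r\min_{|x|=r}e_R$ and $e_r\max_{|x|=r}e_R$. Comparing fluxes and using the Harnack inequality,
we get $e_R/c_R\asymp1/c_r$ on $\{|x|=r\}$. Take for $v$ a subsequential limit of $e_R/c_R$ as
$R\to\infty$.

By (N) and the Allegretto--Piepenbrink theorem, a positive solution $u$ exists. If $I_u(0,1)=\infty$, take
$h=u$. Otherwise let $r_1\to0$ along a subsequence. This gives a solution $h=uv\asymp uI_u(0,|x|)$, and
$I_h(0,1)\asymp\int_0^{I_u(0,1)}\tau^{-2}\,d\tau=\infty$.
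\end{proof}

\subsection{Gaussian estimates}
We distinguish two cases in (G):
$$
\mbox{(I)}\quad a>-N/2;\qquad\qquad\mbox{(II)}\quad a\le-N/2,\quad b\le a+1/2\le(1-N)/2.
$$
Set $d\mu:=h^2dx$ and $L:=h^{-2}\dv(h^2\nabla)$. Multiplication by $h$ carries the form
$\mathcal E(f):=\int|\nabla f|^2d\mu$ on $C_c^1(\Omega)$ to the form of $H$. Hence
$e^{-tH}\phi=he^{tL}(\phi/h)$, as in \cite{IT1}. By \eqref{h} the origin has zero capacity, since the
radial cutoff $I_h(r_1,|x|)/I_h(r_1,r_2)$ has energy $O(1/I_h(r_1,r_2))$ in $\{r_1<|x|<r_2\}$. So the
closure of $\mathcal E$ is a regular strongly local Dirichlet form on $\R^N$, whose intrinsic metric is
Euclidean. Also, the origin is removable for bounded solutions of $Lw=0$.

Let $K$ be the kernel of $e^{-tH}$. For a given $t$ put $Q_r:=B_r\times(t-r^2,t]$. A \emph{solution in}
$Q_r$ is a bounded local weak solution of $\partial_tw=Lw$ there.

\begin{proposition}\label{P:gauss}
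In case {\rm(I)}, $\mu(B_R)\asymp R^Nh(R)^2$ and
\begin{equation}\label{gauss}
K(x,y,t)\asymp t^{-\frac N2}\frac{h(x)h(y)}{h(|x|+\sqrt t)h(|y|+\sqrt t)}e^{-c|x-y|^2/t},
\end{equation}
with different $c$ in the upper and lower bounds. There is $\delta\in(0,1)$ such that solutions in $Q_R$
satisfy
\begin{equation}\label{hol}
\osc_{Q_r}w\lesssim(r/R)^\delta\sup_{Q_R}|w|\quad(r\le R),\qquad
\sup_{Q_{R/2}}|\partial_tw|\lesssim R^{-2}\sup_{Q_R}|w|.
\end{equation}
Bounded weak solutions of $Lw=F$ in a neighbourhood of $\overline{B_R}$ satisfy
\begin{equation}\label{max}
\osc_{B_R}w\le\osc_{\partial B_R}w+CR^2\sup_{B_R}|F|.
\end{equation}
\end{proposition}

\begin{proof}
We use Sturm's theorem \cite{St}. For a form as above, volume doubling and the Poincar\'e inequality
$\inf_c\int_B|f-c|^2d\mu\lesssim r^2\int_B|\nabla f|^2d\mu$ on all balls $B$ of radius $r$ imply the
parabolic Harnack inequality, the H\"older estimate in \eqref{hol}, and two-sided Gaussian bounds for the
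kernel of $e^{tL}$ with prefactor $[\mu(B(x,\sqrt t))\mu(B(y,\sqrt t))]^{-1/2}$. It suffices to prove the
Poincar\'e inequality with a fixed dilate of $B$ on the right \cite[Section~5.3]{SC}.

By (G) and \eqref{har}, $\mu(B(x,r))\asymp r^Nh(|x|+r)^2$, so $\mu$ is doubling. As in \cite{GS2}, we need
only consider balls $B(x,r)$ with $r\le|x|/2$, on which $h$ is comparable to a constant, and the balls
$B_R$. Let $r_j=2^{-j}R$ and $\mu_j=\mu(D_{r_j})$. Let $f_j$ be the mean of $f$ on $D_{r_j}$, and $e_j$ its
energy on $D_{r_j}\cup D_{r_{j+1}}$. By (G), $\mu_j\lesssim4^{-\epsilon(j-i)}\mu_i$ for $i\le j$ and some
$\epsilon>0$. The Poincar\'e inequality on annuli gives
$$
\int_{D_{r_j}}|f-f_j|^2d\mu\lesssim R^2e_j,\qquad
\mu_j^{1/2}|f_j-f_0|\lesssim R\sum_{i<j}2^{-\epsilon(j-i)}e_i^{1/2}.
$$
Summing over $j$ with Young's inequality proves the inequality on $B_R$.

Since $L$ does not depend on $t$, $\partial_tw$ is again a local solution. The energy inequality and local
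boundedness then give the second estimate in \eqref{hol}. Finally, for a large fixed $\lambda$,
\eqref{gauss} gives $e^{\lambda R^2L}1_{B_R}\le1/2$ in $B_R$. So
$\psi:=\int_0^{\lambda R^2}e^{\tau L}1_{B_R}\,d\tau$ satisfies $0\le\psi\le\lambda R^2$ and
$L\psi\le-1/2$ in $B_R$. The weak maximum principle yields \eqref{max}.
\end{proof}

\subsection{The heat kernel in case (II)}
In case (II) we have $N+2b\le1$. Hence, for $1\le r\le R$ and $G(r):=r^{2-N}h(r)^{-2}$,
\begin{equation}\label{II}
\frac{\mu(B_R)}{\mu(B_r)}\lesssim\frac Rr\lesssim\frac{G(R)}{G(r)},\qquad I_h(1,2R)\asymp G(R).
\end{equation}
Take $v$ from Lemma~\ref{L:exist} with $u=h$ and $r_1=8$, and extend it by zero. Let $F$ be smooth, with
$F=1$ on $[0,1]$, $F''>0$ on $(1,2)$ and $F''=0$ on $[2,\infty)$. Set
$$
g:=hF(v),\qquad W:=F''(v)|\nabla v|^2/F(v),\qquad\tilde H:=H+W.
$$
Then $0\le W\in C_c^m(\Omega)$, $W\not\equiv0$, $\Delta g=(V+W)g$, and $g=h$ in $B_8$. Moreover
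\begin{equation}\label{g}
g(r)\asymp h(r)G(r)=\frac{r^{2-N}}{h(r)},\qquad\frac{g(R)}{g(r)}\gtrsim\Big(\frac Rr\Big)^{2-N-b}
\qquad(1\le r\le R).
\end{equation}
As $2-N-b>-N/2$, the pair $(\tilde H,g)$ falls under case (I). Its kernel $\tilde K$ satisfies
$\tilde K\le K\le e^{Ct}\tilde K$. Therefore, \emph{in case {\rm(II)}, \eqref{hol} and \eqref{max} hold for
$R\le4$, and \eqref{gauss} holds on every bounded time interval}.

\begin{proposition}\label{P:crit}
In case {\rm(II)}, for $t\ge1/2$,
\begin{align}
K(x,y,t)&\lesssim\tilde K(x,y,t)+\frac{h(x)h(y)}{\mu(B_{\sqrt t})}e^{-c(|x|^2+|y|^2)/t},&&x,y\in\Omega,
\label{up}\\
K(x,y,t)&\gtrsim\frac{h(x)h(y)}{\mu(B_{\sqrt t})},&&x,y\in B_{\sqrt t}\setminus\{0\}.\label{low}
\end{align}
\end{proposition}

\begin{proof}
Both estimates are known for bounded $t$, so it suffices to prove them for $t\ge12$. Let
$\Sigma:=\operatorname{supp}W$, $k(x,y,t):=K(x,y,t)/(h(x)h(y))$, $\langle x\rangle:=1+|x|$, and
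$$
\vartheta(\tau):=\frac1{\mu(B_{\sqrt{1+\tau}})},\qquad
\kappa_x(\tau):=\langle x\rangle(1+\tau)^{-3/2}e^{-c\langle x\rangle^2/(1+\tau)}.
$$

\noindent\underline{Step 1}: Let $z\in\Sigma$, $\tau=R^2\ge4$ and $f:=k(z,\cdot,\tau)$. Then
$\int f\,d\mu\le1$, and the spectral theorem gives $\mathcal E(f)\le k(z,z,\tau)/\tau$. By
Cauchy--Schwarz and \eqref{II}, the spherical means satisfy $f(1)\le f(r)+C(\mathcal E(f)G(r))^{1/2}$ for
$r\ge1$. Average this over $B_R\setminus B_1$ with respect to $\mu$. Since
$\int_{B_R\setminus B_1}G\,d\mu\lesssim R^2$, we get
$$
f(1)\lesssim\vartheta(\tau)+\big(k(z,z,\tau)\vartheta(\tau)\big)^{1/2}.
$$
The local parabolic Harnack inequality gives $k(z,z,\tau)\le k(z,z,\tau-1)\lesssim f(1)$. Hence
$k(z,z,\tau)\lesssim\vartheta(\tau)$. Now $k(z,z',\tau)^2\le k(z,z,\tau)k(z',z',\tau)$. Using
\eqref{gauss} for $\tau\le4$, we conclude that for $z\in\Sigma$ the function $K(z,\cdot,\tau)$ is
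$O(\vartheta(\tau))$ in $L^\infty(\Sigma)$ if $\tau\ge1$, and in $L^1(\Sigma)$ for all $\tau>0$.

\noindent\underline{Step 2}: Let $z\in\Sigma$. By \eqref{gauss} and \eqref{har} for $\tilde H$,
$$
\tilde K(x,z,\tau)\asymp g(x)\tau^{-N/2}g(1+\sqrt\tau)^{-2}e^{-c|x-z|^2/\tau}.
$$
For $\tau\ge1$ this reads, by \eqref{g},
\begin{equation}\label{hit}
\tilde K(x,z,\tau)\asymp\frac{h(x)}\tau\,\frac{G(\langle x\rangle)}{G(\sqrt\tau)}e^{-c|x|^2/\tau}.
\end{equation}
By \eqref{II} and \eqref{har}, $\tilde K(x,\cdot,\tau)$ is therefore $O(h(x)\kappa_x(\tau))$ in
$L^\infty(\Sigma)$ if $\tau\ge1$, and in $L^1(\Sigma)$ for all $\tau>0$. Duhamel's formula, used twice,
gives
\begin{equation}\label{duh}
e^{-tH}=e^{-t\tilde H}+\int_{t_1+t_2=t}e^{-t_1\tilde H}We^{-t_2\tilde H}
+\int_{t_1+t_2+t_3=t}e^{-t_1\tilde H}We^{-t_2H}We^{-t_3\tilde H}.
\end{equation}
In each integrand some $t_i$ is at least $t/3$. Use the $L^\infty(\Sigma)$ bound for that factor and the
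$L^1(\Sigma)$ bounds for the others. With $*$ denoting convolution in time, we obtain
$$
K(x,y,t)-\tilde K(x,y,t)\lesssim h(x)h(y)\,[\kappa_x*\kappa_y+\kappa_x*\vartheta*\kappa_y](t).
$$
After decreasing $c$, we may extract a factor $e^{-c|x|^2/t}$ from $\kappa_x$ on $(0,t)$, and likewise for
$y$. Furthermore $\int_0^\infty\kappa_x\lesssim1$ and $\kappa_x(\tau)\lesssim1/\tau$, while \eqref{II}
gives $\int_0^t\vartheta\lesssim t\vartheta(t)$ and $1/t\lesssim\vartheta(t)$. Splitting again according to
which $t_i$ is at least $t/3$, we get \eqref{up}.

\noindent\underline{Step 3}: Since $I_h(1,\infty)=\infty$, there are cutoffs tending to $1$ whose energy
tends to $0$. So $\mathcal E$ is recurrent, and $\int k(z,y,\tau)\,d\mu(y)=1$ \cite[Section~1.6]{FOT}. For
$z\in\Sigma$ and $\tau\ge1$, Step~2 gives $k(z,y,\tau)\lesssim\vartheta(\tau)e^{-c|y|^2/\tau}$. Thus at
least half of the mass lies in $B_{\lambda\sqrt\tau}$ for a large fixed $\lambda$. By Cauchy--Schwarz,
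$k(z,z,2\tau)\gtrsim\vartheta(\tau)$. The local Harnack inequality then gives
$K(z,z',\tau)\gtrsim\vartheta(\tau)$ for $z,z'\in\Sigma$ and $\tau\ge4$. In the last term of \eqref{duh}
restrict $t_1$ to $[1+|x|^2/12,\,2+|x|^2/6]$, and $t_3$ to the corresponding interval for $y$. Then
$t_2\in[t/3,t]$, and \eqref{hit} yields \eqref{low}.
\end{proof}

\subsection{Real-variable lemmas}
The first lemma follows the method of Campanato \cite{Ca}. We write $\avg$ for Lebesgue averages.

\begin{lemma}\label{L:taylor}
Let $\alpha\ge1$, $f\in C^\alpha(\Omega)$ and $\|\nabla^\alpha f\|_{B_1}<\infty$.
\begin{itemize}
\item[{\rm(a)}] There is a polynomial $T_f$, either zero or of degree less than $s$, such that
$$
\avg_{D_r}|f-T_f|\lesssim r^s\log\frac{2R}r\,\Big[\|\nabla^\alpha f\|_{B_R}+R^{-s}\avg_{D_R}|f|\Big],
\qquad0<r\le R.
$$
\item[{\rm(b)}] If $f=h(1+O(|x|^\delta))$ as $x\to0$ and $T_f\ne0$, then $h$ has a germ of degree less
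than $s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Theta$ be the bracket and $r_j=2^{-j}R$. The Poincar\'e and H\"older inequalities on the
connected annulus $D_{r_j}\cup D_{r_{j+1}}$ give a polynomial $\pi_j$ of degree less than $\alpha$ with
$\avg|f-\pi_j|\lesssim r_j^s\Theta$ there. The coefficients of its homogeneous parts $\pi_j^i$ of degree $i$
satisfy $|\pi_0^i|\lesssim R^{s-i}\Theta$ and $|\pi_{j+1}^i-\pi_j^i|\lesssim r_j^{s-i}\Theta$. If $i\ge s$,
then $|\pi_j^i|\lesssim(1+j)r_j^{s-i}\Theta$. If $i<s$, then $\pi_j^i$ has a limit $T^i$, and
$|\pi_j^i-T^i|\lesssim r_j^{s-i}\Theta$. Take $T_f=\sum_{i<s}T^i$. The estimate as $r\to0$ determines
$T_f$, so $T_f$ does not depend on $R$.

(b) Let $P$ be the lowest nonzero homogeneous part of $T_f$, and let $A<s$ be its degree. Then
$\avg_{D_r}|f-P|=O(r^{A+\rho})$ for some $\rho>0$. Hence $h(r)=O(r^A)$, and the same estimate holds for
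$h-P$ with a smaller $\rho$. The functions $r^{-A}(h-P)(r\,\cdot)$ are bounded in $C^2(D_1)$ by
\eqref{int}. By interpolation they are $O(r^{\rho'})$ in $C^1(D_1)$ for some $\rho'>0$. So $P\ge0$, and
\eqref{har} shows that $P>0$ in $\Omega$.
\end{proof}

The same interpolation shows that, whenever $h$ has the germ $P$, there is $\rho\in(0,1]$ with
\begin{equation}\label{germ}
|x|\,|\nabla\log(h/P)|\lesssim|x|^\rho\quad\mbox{in }B_4\setminus\{0\}.
\end{equation}

\begin{lemma}\label{L:diff}
Let $f\in C^\alpha(\Omega)$ and $\psi\in C(\Sp)$. Suppose that
$\int_{\Sp}f(r\omega)\psi(\omega)\,d\omega=(c_0+o(1))r^\gamma$ as $r\to0$ {\rm(}resp.\ $r\to\infty${\rm)},
where $c_0\ne0$ and $\gamma$ is not an integer. Then
$\|\nabla^\alpha f\|_U\gtrsim\||x|^{\gamma-\alpha}\|_U$ for every union $U$ of sufficiently small
{\rm(}resp.\ large{\rm)} annuli $D_{2^j}$.
\end{lemma}

\begin{proof}
The $\alpha$-th derivative of $r^\gamma$ has no zeros. So the $\alpha$-th difference of the integral, at
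equally spaced points from $r/2$ to $r$, has modulus at least $cr^\gamma$. This gives
$\avg_{D_r}|\nabla^\alpha f|\gtrsim r^{\gamma-\alpha}$. Now use that averaging over the sets $D_{2^j}$ is
bounded on $L^{q,\theta}$.
\end{proof}

For $\alpha\ge1$ and $\lambda>1$, Taylor's formula at $\lambda x$ gives
\begin{equation}\label{ray}
|f(x)|\le C_\lambda|x|^\alpha\int_1^\lambda|\nabla^\alpha f(\tau x)|\,d\tau
+C\sum_{i<\alpha}|\lambda x|^i|\nabla^if(\lambda x)|,
\end{equation}
with $C$ independent of $\lambda$. Note also that
\begin{equation}\label{E1}
E(R)\gtrsim1\quad\mbox{for }R\ge1,\quad\mbox{if }\nabla^\alpha h\not\equiv0.
\end{equation}

\begin{lemma}\label{L:dom}
Consider case {\rm(II)} and let $R\ge1$. Set $X(R):=\||x|^{-\alpha}h\|_{B_R\setminus B_{1/8}}$, and define
$\tilde M$ and $\tilde X$ as $M$ and $X$, with $g$ in place of $h$. Under {\rm(F2)}, $X(R)\asymp E(R)$.
Under {\rm(F1)},
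\begin{equation}\label{dom}
\tilde M(R)\tilde X(R)\lesssim R^{-N/p-s}+R^{-1/4}M(R)X(R).
\end{equation}
\end{lemma}

\begin{proof}
The bound $E\lesssim X$ follows from \eqref{int} and $X\gtrsim1$. The converse is trivial for $\alpha=0$.
For $\alpha\ge1$ apply \eqref{ray} to $h$ on $\{1\le|x|\le R/\lambda\}$. The last sum is at most
$C\lambda^bh(x)$, and it is absorbed for large $\lambda$ because $b<0$. Hence
$X(R)\lesssim1+\|\nabla^\alpha h\|_{B_R}+R^{-s}h(R)$. Since $h$ tends to zero at infinity, it is not a
polynomial, and \eqref{E1} applies.

By \eqref{g} and summation over dyadic annuli,
\begin{align*}
\tilde M\tilde X&\lesssim R^{-N}\big(R^{N/p'}+R^{N-2+b}\log2R\big)\big(R^{-s}+R^{N-2+b}\log2R\big)\\
&\lesssim R^{-N/p-s}+(\log2R)^2\big(R^{N/p'+b-2}+R^{b-s-2}+R^{N+2b-4}\big).
\end{align*}
On the other hand, (G) and $\mu(B_R)\lesssim R$ give $MX\gtrsim R^{-1}(R^{N/p'+a}+R^{a-s}+1)$. As
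$b\le a+1/2$ and $N+2b\le1$, we obtain \eqref{dom}.
\end{proof}

\section{Estimates of solutions in balls}
In this section we prove the following estimate.

\begin{proposition}\label{P:loc}
Assume {\rm(F2)} and {\rm(F3)}. For all $R>0$ and all solutions $w$ in $Q_{4R}$,
$$
\|\nabla^\alpha(hw)(\cdot,t)\|_{B_R}\lesssim E(R)\sup_{Q_{4R}}|w|.
$$
\end{proposition}

We first treat the exceptional cases. The lemmas below do not assume (F2) or (F3) unless this is stated.

\subsection{Nonconstant polynomials}
We consider two settings:
\begin{itemize}
\item[$(\mathcal P_0)$] $h$ has a germ $P$ of degree $A\ge1$, $\eta(r):=r^\rho$, and $0<r\le R\le2$;
\item[$(\mathcal P_\infty)$] $h$ is a polynomial of degree $A\ge1$ with top part $P$, $\eta(r):=1/r$, and
$1\le r\le R$.
\end{itemize}
The second falls under case (I). In both, $r|\nabla\log(h/P)|\lesssim\eta(r)$ on $\{|x|=r\}$. Write
$d=d_P$. Let $Y$ be an eigenfunction for $\omega_P$, normalized in $L^2(\Sp,P^2d\omega)$, and set
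$$
y_w(r):=r^{-d}\int_{\Sp}w(r\omega)Y(\omega)P(\omega)^2\,d\omega.
$$

\begin{lemma}\label{L:osc}
Let $w\in C^2(B_R\setminus\{0\})$ be a weak solution of $Lw=F$ in $B_R$ with
$[w]:=\sup|w|+R^2\sup|F|<\infty$. In either setting,
\begin{gather}
\osc_{B_r}w\lesssim(r/R)^d[w],\label{osc}\\
r|y_w'(r)|\lesssim R^{-d}\eta(r)[w]+r^{2-d}\sup|F|\qquad(r\le R/2).\label{mode}
\end{gather}
If $F=0$ and $w=R^dY$ on $\partial B_R$, then \eqref{mode} holds up to $r=R$.
\end{lemma}

\begin{proof}
Let $[w]=1$. In $(\mathcal P_0)$ let $r_0\in(0,R)$ be arbitrary, and in $(\mathcal P_\infty)$ let
$r_0=\rho=1$. Then $\eta(r)\lesssim\bar\eta(r):=(r/R)^\rho+r_0/r$. No constant below depends on $r_0$. Set
$$
\varpi(r):=\osc_{B_r}w+(r/R)^2,\qquad S(r_1):=\sup_{r_1\le r\le R}(R/r)^d\varpi(r),\qquad
S:=S(r_0)<\infty.
$$
Let $z(r)$ be the distance in $L^2(\Sp,P^2d\omega)$ from $w(r\,\cdot)$ to the constants, and let
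$\zeta:=(R/r)^dz$.

For $|x|=r\le R/2$ the interior gradient estimate gives $r|\nabla w|\lesssim\varpi(2r)$. By \eqref{max} and
interpolation on the sphere, $\varpi(r)\le Cz(r)+\frac14\varpi(2r)+C(r/R)^2$. Since $2^d<2$, it follows that
\begin{equation}\label{Sz}
S(r_1)\lesssim1+\sup_{r_1\le r\le R/2}\zeta(r).
\end{equation}
Let $L_0:=P^{-2}\dv(P^2\nabla)$. Then $L_0w=F-2\nabla\log(h/P)\cdot\nabla w$, so
\begin{equation}\label{L0}
|L_0w|\lesssim\sup|F|+\eta(r)r^{-2}(r/R)^dS,\qquad r_0\le|x|=r\le R/2.
\end{equation}
The definition of $\omega_P$ and Kato's inequality give, in the sense of distributions,
$$
z''+\frac{N+2A-1}rz'-\frac{\omega_P}{r^2}z\ge-C\sup_{|x|=r}|L_0w|.
$$
With $\beta:=N+2A-1+2d>2$ this yields
$(r^\beta\zeta')'\ge-Cr^{\beta-2}[(r/R)^{2-d}+\bar\eta(r)S]$. Also $|\zeta'|\lesssim S/r$. Integrating from
$r_0$, we get
$$
-r\zeta'(r)\lesssim(r/R)^{2-d}+\bar\eta(r)S.
$$
Let $\lambda$ be large. If $\lambda r_0>R/2$, then $S\le C_\lambda$, so assume otherwise. For
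$r\ge\lambda^{-1/\rho}R$ we have $\zeta(r)\le C_\lambda$. For $\lambda r_0\le r\le\lambda^{-1/\rho}R$,
integration over $(r,\lambda^{-1/\rho}R)$ gives $\zeta(r)\le C_\lambda+CS/\lambda$. By the monotonicity of
$\varpi$ and \eqref{Sz},
$$
S\le\lambda^dS(\lambda r_0)\le C_\lambda+C\lambda^{d-1}S.
$$
Since $d<1$ by \eqref{d}, we obtain $S\lesssim1$. This proves \eqref{osc}.

Next, $(r^\beta y_w')'=r^{\beta-d}\int(L_0w)(r\omega)YP^2d\omega$ and $|y_w'(r_0)|\lesssim R^{-d}/r_0$.
Integrate from $r_0$ using \eqref{L0}, and let $r_0\to0$ in $(\mathcal P_0)$. This gives \eqref{mode}. For
the smooth boundary value $R^dY$ the gradient estimate holds up to $\partial B_R$, and the last assertion
follows.
\end{proof}

Combining \eqref{osc} in $B_{2R}$ with the bound for $\partial_tw$ in \eqref{hol}, we see that solutions in
$Q_{4R}$ satisfy
\begin{equation}\label{posc}
\osc_{Q_r}w\lesssim(r/R)^d\sup_{Q_{4R}}|w|,
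\end{equation}
for $r\le4R\le4$ in $(\mathcal P_0)$, and for $R\ge1$ and $1\le r\le4R$ in $(\mathcal P_\infty)$. In
$(\mathcal P_0)$, \eqref{mode} also shows that $y_w(0):=\lim_{r\to0}y_w(r)$ exists and
\begin{equation}\label{y0}
|y_w(0)|\lesssim R^{-d}[w].
\end{equation}

\begin{lemma}\label{L:j}
In $(\mathcal P_0)$ there is a bounded solution of $Lj=0$ near the origin with $j(0)=0$ and $y_j(0)\ne0$.
In $(\mathcal P_\infty)$ there is a solution of $Lj=0$ in $\R^N$ with $|j|\lesssim(1+|x|)^d$ and
$y_j(r)\to1$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Solve $Lw=0$ in $B_R$ with $w=R^dY$ on $\partial B_R$, and put $j_R:=w-w(0)$. Then $[w]\lesssim R^d$,
$y_{j_R}=y_w$ and $y_w(R)=1$. In $(\mathcal P_0)$, \eqref{mode} gives $y_w(0)=1+O(R^\rho)$, so we take
$j=j_R$ with $R$ small. In $(\mathcal P_\infty)$ we have $|j_R|\lesssim(1+|x|)^d$ and $y_w(r)=1+O(1/r)$ for
$1\le r\le R$, uniformly in $R$. Let $R\to\infty$ along a subsequence.
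\end{proof}

\subsection{Constant germs}
\begin{lemma}\label{L:const}
Suppose that $s>0$ and that $h$ has a constant germ.
\begin{itemize}
\item[{\rm(a)}] Under {\rm(F2)}, solutions in $Q_{4R}$ with $R\le1$ satisfy
$\|\nabla^\alpha(hw)(\cdot,t)\|_{B_R}\lesssim R^{-s}\sup_{Q_{4R}}|w|$.
\item[{\rm(b)}] If some solution has $w(0,t)>0$ and $\nabla^\alpha(hw)(\cdot,t)\in L^{q,\theta}$ near the
origin, then {\rm(F2)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
We work in a ball around the origin, where $h\asymp1$. Since $N\ge2$, classical derivatives in the
punctured ball are weak derivatives in the ball as soon as they are integrable. Let $n:=\alpha$ if
$q<\infty$, and $n:=\alpha+1$ if $q=\infty$. Write $f\in\Wc_k^\gamma$ if $f$ is locally bounded and
$\nabla^if\in L^\nu_{\rm loc}$ for $1\le i\le k$ and all $\nu\in[1,\infty)$ with $N/\nu>i-\gamma$. We use
these classes only for $\gamma>0$ and $k-\gamma<N$. They are closed under products and smooth functions,
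by H\"older's inequality and $\sum(i_l-\gamma)_+\le(\sum i_l-\gamma)_+$. We also have
\begin{equation}\label{exp}
(i-s)_++(k-i-s-1)_+\le(k-s-1)_+,\qquad0\le i\le k-1.
\end{equation}

\emph{Claim 1. If $f$ is bounded, of class $C^\alpha$ off the origin, and $\nabla^\alpha f\in L^{q,\theta}$,
then $f\in\Wc_{n-1}^s$, and $\nabla^\alpha(fv)\in L^{q,\theta}_{\rm loc}$ for all $v\in\Wc_n^{s+1}$.}

Integration along rays gives $f\in W^{\alpha,1}_{\rm loc}$, and the first assertion is the Sobolev
embedding. If $q<\infty$, then $(\alpha-s-1)_+<N/q$. By \eqref{exp}, each product
$\nabla^if\,\nabla^{\alpha-i}v$ with $i<\alpha$ lies in $L^\nu_{\rm loc}$ for some $\nu>q$. If $q=\infty$,
then $f\in W^{\alpha,\infty}_{\rm loc}$ and $v\in C^\alpha$.

\emph{Claim 2. If $1\le k\le n$ and $h\in\Wc_{k-1}^s$, then $w(\cdot,t)\in\Wc_k^{s+1}$ for every
solution $w$.}

We use the equation $\Delta w=\partial_tw-2\nabla\log h\cdot\nabla w$. Here $\partial_tw$ is locally
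bounded. By \eqref{germ}, $\nabla\log h\in L^{\nu_0}$ for some $\nu_0>N$. By \eqref{int} and \eqref{hol},
$|\nabla w|\lesssim|x|^{\delta-1}$. Iterating the elliptic $L^\nu$ estimate gives
$\nabla w\in L^\nu_{\rm loc}$ for all finite $\nu$, which is the case $k=1$. Let $k\ge2$. By induction,
$w$ and $\partial_tw$ lie in $\Wc_{k-1}^{s+1}$. The derivatives of order $k-2$ of the right side consist of
$\nabla^{k-2}\partial_tw$ and the products $\nabla^i\log h\,\nabla^{k-i}w$ with $1\le i\le k-1$. By
\eqref{exp} they lie in $L^\nu_{\rm loc}$ if $1<\nu<\infty$ and $N/\nu>k-s-1$. Hence
$w\in W^{k,\nu}_{\rm loc}$ for these $\nu$.

For (a), rescale to $R=1$. The functions $h(R\,\cdot)$ satisfy all hypotheses uniformly in $R\le1$, since
$\|\nabla^\alpha[h(R\,\cdot)]\|_{B_4}=R^s\|\nabla^\alpha h\|_{B_{4R}}$. Both claims come with estimates.
Apply them with $f=h$, $k=n$ and $v=w$.

For (b), $f:=hw(\cdot,t)$ lies in $\Wc_{n-1}^s$, and $w(\cdot,t)\asymp1$ near the origin. If
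$h\in\Wc_{k-1}^s$ and $k\le n-1$, then $w\in\Wc_k^{s+1}\subset\Wc_k^s$, so $h=f/w\in\Wc_k^s$. By induction
$h\in\Wc_{n-1}^s$. Hence $1/w\in\Wc_n^{s+1}$, and Claim~1 gives (F2).
\end{proof}

\subsection{Proof of Proposition~\ref{P:loc}}
We may assume that $\alpha\ge1$ and $|w|\le1$. Put $U:=h\,(w(\cdot,t)-w(0,t))$. It suffices to prove
$\|\nabla^\alpha U\|_{B_R}\lesssim E(R)$. By \eqref{int},
\begin{equation}\label{rem}
|\nabla^\alpha U(x)|\lesssim|x|^{-\alpha}h(x)\osc_{Q_{2|x|}}w,\qquad0<|x|<R.
\end{equation}
Let $r_j=2^{-j}R$, and let $T_h$ be as in Lemma~\ref{L:taylor}.

\noindent\underline{Step 1}: Let $R\le1$. If $T_h=0$, then $r_j^{-s}h(r_j)\lesssim(1+j)E(R)$. By \eqref{hol}
and \eqref{rem},
\begin{equation}\label{sum}
\|\nabla^\alpha U\|_{B_R}\lesssim\sum_j2^{-j\delta}r_j^{-s}h(r_j)\lesssim E(R).
\end{equation}
If $T_h\ne0$, then $s>0$ and $h$ has a germ $P$. For constant $P$ apply Lemma~\ref{L:const}~(a). Otherwise
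\eqref{posc}, \eqref{rem} and (F3) give
$$
\|\nabla^\alpha U\|_{B_R}\lesssim R^{-d_P}\||x|^{A_P-\alpha}\|_{B_R}\lesssim R^{A_P-d_P-s}\asymp R^{-s}h(R).
$$

\noindent\underline{Step 2}: Let $R>1$. Step~1, applied to $w-w(0,t)$, gives
$\|\nabla^\alpha U\|_{B_1}\lesssim\osc_{Q_4}w$. In case (II), \eqref{rem} and Lemma~\ref{L:dom} now give
$\|\nabla^\alpha U\|_{B_R}\lesssim1+X(R)\lesssim E(R)$.

Consider case (I). Suppose first that $\nabla^\alpha h\not\equiv0$. Since $|T_h(x)|\lesssim|x|^s$ for
$|x|\ge1/2$, Lemma~\ref{L:taylor} and \eqref{E1} give $r_j^{-s}h(r_j)\lesssim(1+j)E(R)$ whenever $r_j\ge1$.
We sum over these $j$ as in \eqref{sum}, and use \eqref{E1} for the part in $B_1$.

If $\nabla^\alpha h\equiv0$, then $h$ is a polynomial of degree less than $\alpha$. If it is constant, then
$L=\Delta$ and the estimate is classical. Otherwise \eqref{posc} in $(\mathcal P_\infty)$ and \eqref{rem}
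give $\|\nabla^\alpha U\|_{B_R}\lesssim R^{-d_P}+E_*(R)\lesssim E(R)$. \qed

\section{Upper decay estimates}
In this section and the next, $R=\sqrt t$, $u(\tau)=e^{-\tau H}\phi$ and $w=u/h$.

\begin{proposition}\label{P:upper}
Under {\rm(F1)--(F3)}, $\Nm(t)\lesssim\Phi(t)$ for $t>0$.
\end{proposition}

\begin{proof}
Let $\|\phi\|_{L^{p,\sigma}}\le1$, $\tau\in[t/2,t]$ and $\Gamma(x):=t^{-N/2}e^{-c|x|^2/t}$.

\noindent\underline{Step 1}: Assume case (I) or $t\le1$. We split $\phi$ at $|y|=R$ and use \eqref{gauss}
and H\"older's inequality. Since $\Gamma*|\phi|\lesssim R^{-N/p}\lesssim M(R)h(R)$, we obtain
\begin{equation}\label{u}
|u(x,\tau)|\lesssim
\begin{cases}
M(R)h(x),&|x|\le2R,\\
M(R)h(R)e^{-c|x|^2/t}+(\Gamma*|\phi|)(x),&|x|\ge R/16.
\end{cases}
\end{equation}
By \eqref{int} with $r=R/16$, the second bound also holds for $R^\alpha|\nabla^\alpha u(x,t)|$ when
$|x|\ge R/8$, with a smaller $c$. Young's inequality gives
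$$
\|\nabla^\alpha u(t)\|_{\R^N\setminus B_{R/8}}\lesssim M(R)R^{-s}h(R)+R^{-N/p-s}.
$$
Proposition~\ref{P:loc} gives $\|\nabla^\alpha u(t)\|_{B_{R/8}}\lesssim M(R)E(R/8)\lesssim M(R)E(R)$.

\noindent\underline{Step 2}: Assume case (II) and $t\ge1$. By \eqref{up} and \eqref{har},
\begin{equation}\label{uII}
|u(x,\tau)|\lesssim M(R)h(x)e^{-c|x|^2/t}+[e^{-\tau\tilde H}|\phi|](x),
\end{equation}
and the last term satisfies \eqref{u} with $\tilde M$ and $g$ in place of $M$ and $h$. In $B_{1/8}$,
Proposition~\ref{P:loc} bounds the norm of $\nabla^\alpha u(t)$ by $C(M(R)+\tilde M(R))$. In
$B_R\setminus B_{1/8}$, \eqref{int} gives $|\nabla^\alpha u|\lesssim|x|^{-\alpha}(M(R)h+\tilde M(R)g)$.
Outside $B_R$ we argue as in Step~1. Altogether,
$$
\|\nabla^\alpha u(t)\|_{\R^N}\lesssim M(R)X(R)+\tilde M(R)\tilde X(R)+R^{-N/p-s},
$$
and Lemma~\ref{L:dom} completes the proof.
\end{proof}

\section{Lower decay estimates}
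\begin{lemma}\label{L:out}
Let $I>0$. Suppose that $|u|\lesssim Ie^{-c|x|^2/t}$ on $\{|x|\ge R/2\}\times[t/2,t]$, and that
$u(t)\gtrsim I$ on $D_{2R}$. Then $\|\nabla^\alpha u(t)\|_{\R^N}\gtrsim IR^{-s}$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=0$. Otherwise apply \eqref{ray} to $u(t)$ for $x\in D_{2R}$. By \eqref{int} with
$r=R/2$, the last sum is at most $CI\lambda^\alpha e^{-c\lambda^2}$. Fix a large $\lambda$ and take norms
over $D_{2R}$.
\end{proof}

Suppose that \eqref{gauss} is available, so that we are in case (I) or $t$ is bounded. Let
$0\le\phi\in C_c(B_R\setminus\{0\})$ have norm $1$ in $L^{p,\sigma}$, and put
$I_\phi:=\mu(B_R)^{-1}\int h\phi\,dx$. By the converse of H\"older's inequality,
$\sup_\phi I_\phi\asymp M(R)$, also when $M(R)=\infty$. By \eqref{gauss},
\begin{equation}\label{wI}
w\asymp I_\phi\quad\mbox{in }B_{2R}\times[t/2,t],
\end{equation}
and Lemma~\ref{L:out} applies with $I=I_\phi h(R)$. Therefore
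\begin{equation}\label{mid}
\Nm(t)\gtrsim M(R)R^{-s}h(R)\gtrsim R^{-N/p-s}.
\end{equation}
In case (II) with $t\ge1$, take $\phi(x)=\chi(x/R)$, where $0\le\chi\in C_c(\Omega)$ is fixed and nonzero.
By $K\ge\tilde K$, \eqref{up} and $R^Nh(R)^2\lesssim\mu(B_R)$, Lemma~\ref{L:out} applies with $I=1$. Thus in
all cases
\begin{equation}\label{free}
\Nm(t)\gtrsim R^{-N/p-s},\qquad t>0.
\end{equation}

\begin{proposition}\label{P:nec}
If $\Nm(t)<\infty$ for some $t>0$, then {\rm(F1)--(F3)} hold.
\end{proposition}

\begin{proof}
Condition (F1) follows from \eqref{mid}. Take $\phi$ as in \eqref{wI} and put $f:=u(t)/w(0,t)$. Then
$\nabla^\alpha f\in L^{q,\theta}$, and $f=h(1+O(|x|^\delta))$ by \eqref{hol}. This settles the case
$\alpha=0$, so let $\alpha\ge1$. As in \eqref{rem}, near the origin
\begin{equation}\label{fh}
|\nabla^\alpha(f-h)|\lesssim|x|^{-\alpha}h\osc_{Q_{2|x|}}w.
\end{equation}

\noindent\underline{Step 1}: Suppose that $h$ has no nonconstant germ, so that only (F2) is in question. If
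$T_f=0$, Lemma~\ref{L:taylor} gives $h(r)\lesssim r^s\log(2/r)$ for $r\le1$. Then
$|x|^{\delta-\alpha}h\in L^{q,\theta}(B_1)$, and (F2) follows from \eqref{fh} and \eqref{hol}. If
$T_f\ne0$, then $s>0$ and $h$ has a constant germ, so Lemma~\ref{L:const}~(b) gives (F2).

\noindent\underline{Step 2}: Suppose that $h$ has a nonconstant germ $P$. By \eqref{posc} and \eqref{fh},
(F3) implies (F2), so it remains to prove (F3). For $\tau>0$ consider the linear functionals
$$
\ell^0_\tau(v):=[e^{\tau L}v](0),\qquad\ell^1_\tau(v):=y_{e^{\tau L}v}(0).
$$
They are bounded on $L^2(\mu)$ by \eqref{gauss}, \eqref{hol} and \eqref{y0}, and $\ell_\tau^0\ne0$. We claim
that $\ell_t^0$ and $\ell_t^1$ are linearly independent. Suppose that $\ell_t^1=\gamma\ell_t^0$. Since
$e^{(t-\tau)L}$ has dense range, $\ell_\tau^1=\gamma\ell_\tau^0$ for all $\tau<t$. Take $j$ from
Lemma~\ref{L:j} and let $v=\chi j$, where $\chi$ is a smooth cutoff with small support, equal to $1$ near
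the origin. Then $Lv$ is bounded. So $v_\tau:=e^{\tau L}v-v$ satisfies $|v_\tau|\lesssim\tau$ and
$|Lv_\tau|\lesssim1$. By \eqref{y0} with radius $\sqrt\tau$, $|y_{v_\tau}(0)|\lesssim\tau^{1-d_P/2}$. Hence
$\ell_\tau^1(v)\to y_j(0)\ne0$ and $\ell_\tau^0(v)\to0$ as $\tau\to0$, a contradiction.

The functions $\phi/h$ with $\phi\in C_c(\Omega)$ are dense in $L^2(\mu)$. So we can choose such a $\phi$
with $w(0,t)=0$ and $y_{w(t)}(0)=1$. Then $w(x,t)=O(|x|^{d_P})$ by \eqref{posc}, and
$$
\int_{\Sp}u(r\omega,t)Y(\omega)P(\omega)\,d\omega=(1+o(1))r^{A_P}\quad\mbox{as }r\to0.
$$
By \eqref{d}, $A_P$ is not an integer. Since $\nabla^\alpha u(t)\in L^{q,\theta}$, Lemma~\ref{L:diff}
gives (F3).
\end{proof}

\begin{proposition}\label{P:lower}
Under {\rm(F1)--(F3)}, $\Nm(t)\gtrsim\Phi(t)$ for $t>0$.
\end{proposition}

\begin{proof}
\underline{Step 1}: Assume case (I) or $t\le1$. We prove that
$\Nm(t)\gtrsim M(R)\|\nabla^\alpha h\|_{B_R}$. We may suppose that $\nabla^\alpha h\not\equiv0$, so that
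$E_*=0$. Take $\phi$ as in \eqref{wI} with $I_\phi\asymp M(R)$. For small $\epsilon$, \eqref{hol} gives
$|w-w(0,t)|\lesssim\epsilon^\delta M(R)$ in $Q_{4\epsilon R}$. Applying Proposition~\ref{P:loc} to
$w-w(0,t)$, we find
$$
\|\nabla^\alpha u(t)\|_{B_{\epsilon R}}\ge M(R)\Big[(c-C\epsilon^\delta)\|\nabla^\alpha h\|_{B_{\epsilon R}}
-C(\epsilon R)^{-s}h(\epsilon R)\Big].
$$
Fix $\epsilon$ with $C\epsilon^\delta\le c/2$. Both $(\epsilon R)^{-s}h(\epsilon R)$ and
$\|\nabla^\alpha h\|_{B_R\setminus B_{\epsilon R}}$ are $O(R^{-s}h(R))$. So the claim follows from
\eqref{mid}.

\noindent\underline{Step 2}: Let $h$ be a nonconstant polynomial of degree less than $\alpha$, with top part
$P$, and let $d=d_P$. We prove that $\Nm(t)\gtrsim M(R)E_*(R)$. For bounded $R$ this follows from
\eqref{mid}, so let $R$ be large. Put $Z(R):=\|(1+|x|)^{A_P-\alpha}\|_{B_R}$. Then
$$
E(R/8)\asymp E_*(R)\asymp R^{-d}Z(R),\qquad M(R)\asymp R^{-N/p-A_P+d}.
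$$
Take $j$ from Lemma~\ref{L:j} in $(\mathcal P_\infty)$. Lemma~\ref{L:diff} with $\psi=YP$ gives
$\|\nabla^\alpha(hj)\|_{B_{R/8}}\ge cZ(R)$.

Let $\chi\in C_c^\infty(B_2)$ equal $1$ in $B_1$. For $\lambda\ge1$ set $v:=\chi(x/(\lambda R))j$ and
$\phi:=hv\in C_c(\R^N)$. Since $|\nabla j|\lesssim|x|^{d-1}$ for $|x|\ge1$, we have
$|Lv|\lesssim(\lambda R)^{d-2}$. Hence $|w-j|=|w-v|\lesssim\lambda^{d-2}R^d$ in $Q_{R/2}$.
Proposition~\ref{P:loc}, applied to $w-j$, gives
$$
\|\nabla^\alpha(u(t)-hj)\|_{B_{R/8}}\le C\lambda^{d-2}Z(R).
$$
Fix a large $\lambda$. Then $\|\nabla^\alpha u(t)\|_{B_{R/8}}\gtrsim Z(R)$, while
$\|\phi\|_{L^{p,\sigma}}\lesssim R^{A_P+N/p}$. This proves the claim. Together with Step~1 and \eqref{mid},
it proves the proposition in case (I) and for $t\le1$.

\noindent\underline{Step 3}: Assume case (II) and $t\ge1$. By \eqref{free} we may assume that $t$ is large.
Choose $0\le\phi\in C_c(B_R\setminus\{0\})$ of norm $1$ with $I_\phi\asymp M(R)$. By \eqref{low},
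$u(t)\gtrsim M(R)h$ in $B_R$. With \eqref{free}, this suffices for $\alpha=0$. Let $\alpha\ge1$ and
$1\le|x|\le R/\lambda$. By \eqref{ray}, \eqref{int}, \eqref{uII} and (G),
$$
cM(R)h(x)\le C_\lambda|x|^\alpha\int_1^\lambda|\nabla^\alpha u(\tau x,t)|\,d\tau
+C\lambda^bM(R)h(x)+C_\lambda\tilde M(R)g(x).
$$
Fix $\lambda$ with $C\lambda^b\le c/2$. Multiply by $|x|^{-\alpha}$ and take norms. For large $R$ we have
$\||x|^{-\alpha}h\|_{B_{R/\lambda}\setminus B_1}\asymp X(R)$ by \eqref{har}. Hence, by \eqref{dom} and
\eqref{free},
$$
M(R)X(R)\lesssim\Nm(t)+\tilde M(R)\tilde X(R)\lesssim\Nm(t)+R^{-1/4}M(R)X(R).
$$
The last term is absorbed for large $R$. Since $X\asymp E$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Combine Propositions~\ref{P:upper}, \ref{P:nec} and~\ref{P:lower}.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}
\begin{proof}[Proof of Theorem~\ref{T2}]
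(a) (i) Let $V_0(\omega)$ be the limit of $r^2V(r\omega)$ at one of the two ends. Let $\lambda$ be the
principal eigenvalue of $-\Delta_{\Sp}+V_0$, with eigenfunction $\psi>0$. Then
$y(r):=\int h(r\omega)\psi\,d\omega\asymp h(r)$ satisfies $r^2y''+(N-1)ry'=(\lambda+o(1))y$. The function
$\xi:=ry'/y$ is bounded by \eqref{int}, and
$$
r\xi'=\lambda-(N-2)\xi-\xi^2+o(1).
$$
Near the end, $\xi$ can cross a value which is not a root of this quadratic in only one direction. So $\xi$
has a limit $\xi_0$. Consequently, at that end, $h(R)/h(r)$ lies between constant multiples of
$(R/r)^{\xi_0\pm\epsilon}$ for every $\epsilon>0$. At infinity take $a=\xi_0-1/4$ and $b=\xi_0+1/4$. At the
origin, \eqref{h} forces $\xi_0\ge1-N/2$. This proves (G).

(ii) The positive function $Z(\tau):=e^{(N-2)\tau/2}h(e^\tau)$ is convex, and
$\int_{-\infty}^0Z^{-2}d\tau=\infty$ by \eqref{h}. If $Z'$ were negative somewhere, $Z$ would grow at least
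linearly as $\tau\to-\infty$, and the integral would converge. So $Z$ is nondecreasing. With \eqref{har}
this gives (G) with $a_0=a=1-N/2$.

(b) Choose a smooth function $\beta:\R\to[-1,N+2]$, with all derivatives bounded, such that
\begin{itemize}
\item $\beta(\tau)=0$ for $\tau\le0$;
\item $\beta(\tau)=\tanh(\tau-2^j)$ for $|\tau-2^j|\le j$ and $j\ge4$;
\item $\beta(\tau)=N+2$ if $\tau\ge1$ and $|\tau-2^j|\ge j+1$ for all $j\ge4$.
\end{itemize}
Put $h(x):=\exp(-\int_0^{\log|x|}\beta\,d\tau)$ and $V:=\Delta h/h$. Then \eqref{h}, (N) and all
$(\mathrm S_m)$ hold, and $h\lesssim(1+|x|)^{-N-1}$. So $\Phi$ is bounded for $\alpha=0$ and $p=q=\infty$.

Suppose that $\Nm$ is bounded on $[1,\infty)$. As $V$ is bounded, $\Nm$ is then bounded on $(0,\infty)$.
Let $h_*:=|x|/(1+|x|^2)$ and $V_*:=\Delta h_*/h_*$. On $\{|\log|x|-2^j|<j\}$ we have
$V(x)=\varrho^{-2}V_*(x/\varrho)$ with $\varrho=\exp(2^j)$. By domain monotonicity and scaling, the
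Dirichlet semigroups of $H_*:=-\Delta+V_*$ on $\{e^{-j}<|x|<e^j\}$ are bounded on $L^\infty$, uniformly in
$j$ and $t$. They increase to $e^{-tH_*}$ as $j\to\infty$, so $e^{-tH_*}$ is uniformly bounded on
$L^\infty$. However, Theorem~\ref{T1} applies to $H_*$ by (a)(i), and gives
$$
\|e^{-tH_*}\|_{(L^\infty\to L^\infty)}\gtrsim
\frac{\|h_*\|_{L^1(B_{\sqrt t})}}{\|h_*\|_{L^2(B_{\sqrt t})}^2}\to\infty\quad\mbox{as }t\to\infty.
$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \cite[Theorem~1.1]{IKO} (see also \cite[Section~1]{IT2}), under $(\mathrm V_m)$ and (N) the functions
$h_0$ and $h_1$ are positive, and $h_1(r)=(c_1+o(1))r^{A_{2,1}}$ as $r\to\infty$, with $c_1>0$. Since
$A_{1,0}\ge1-N/2$, we may take $h=h_0$. Condition (G) holds by Theorem~\ref{T2}. We must show that, in
Theorem~\ref{T1}, the term $E_*$ can be replaced by
$$
E_J(R):=\frac{h_0(R)}{h_1(R)}\|\nabla^\alpha J\|_{B_R}.
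$$
If (F1) or (F2) fails, both sides of the asserted estimate are infinite. If (F3) fails, the germ is
$P=|x|^{A_{1,0}}$. Then $\omega_P=N-1$ and $A_P=A_{1,1}$. Lemma~\ref{L:diff} gives $E_J=\infty$, so again
both sides are infinite.

Assume (F1)--(F3). The function $J/h_0$ is locally bounded and solves $Lw=0$. By the maximum principle and
\eqref{har}, its modulus is at most $Ch_1(R)/h_0(R)$ in $B_{4R}$. So Proposition~\ref{P:loc} gives
$E_J\lesssim E$. Conversely, if $h_0$ is a nonconstant polynomial, its top part satisfies $A_P=A_{2,1}$.
Lemma~\ref{L:diff} then gives $E_*(R)\lesssim E_J(R)$ for large $R$. For bounded $R$ we have
$E_*(R)\lesssim R^{-s}h_0(R)$. This completes the proof.
\end{proof}

\section{Applications}
\subsection{Critical operators}
Let $V\in C^m(\R^N)$ satisfy $(\mathrm S_m)$ and (N), and suppose that $h\asymp(1+|x|)^A$ with $A\le-N/2$.
For radial potentials this is the range excluded by (N'). Conditions (G) and (F1)--(F3) hold. By
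Theorem~\ref{T1} and Lemma~\ref{L:dom}, for $t=R^2\ge2$,
$$
\Nm(t)\asymp\frac{\|(1+|x|)^A\|_{L^{p',\sigma'}(B_R)}\,\|(1+|x|)^{A-\alpha}\|_{L^{q,\theta}(B_R)}}{\ell(t)}
+t^{-\frac N2\left(\frac1p-\frac1q\right)-\frac\alpha2},
$$
where $\ell(t)=\log t$ if $A=-N/2$, and $\ell(t)=1$ if $A<-N/2$. In the borderline case $A=-N/2$, for
example,
$$
\|\nabla^\alpha e^{-tH}\|_{(L^1\to L^\infty)}\asymp(\log t)^{-1},\qquad
\|\nabla^\alpha e^{-tH}\|_{(L^{2,\sigma}\to L^\infty)}\asymp(\log t)^{-1/\sigma},
$$
for every $\alpha\le m+1$. The potential $V=-N(N-2)(1+|x|^2)^{-2}$ has $h=(1+|x|^2)^{-(N-2)/2}$. It is
borderline for $N=4$ and positive-critical for $N\ge5$.

\subsection{Polynomial harmonic functions}
Let $h$ be a polynomial of degree $A\ge2$ which is positive in $\R^N$ and whose top part $P$ is positive in
$\Omega$. It need not be radial. For $V=\Delta h/h$, Theorem~\ref{T1} gives
$$
\|\nabla^\alpha e^{-tH}\|_{(L^{p,\sigma}\to L^\infty)}\asymp t^{-\frac N{2p}-\frac12\min\{\alpha,A_P\}},
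\qquad t\ge1,
$$
for all $\alpha\ge0$. Since $A<A_P<A+1$, the free rate holds exactly for $\alpha\le A$. In particular, the
term $E_*$ cannot be dropped from Theorem~\ref{T1}.

\end{document}
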